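\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathrm D}
\newcommand{\ex}{\mathrm e}
\newcommand{\ed}{\mathrm d}
\newcommand{\im}{\mathbf i}

\begin{document}

\title[Gevrey regularity by the maximum principle]
{Gevrey regularity for Navier--Stokes equations by the maximum modulus principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Phan and Rodrigues on Gevrey
regularity for the Navier--Stokes system in a compact Riemannian manifold.
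The Gevrey estimate for the nonlinearity is deduced from the Sobolev one by the
maximum modulus principle. The hypotheses on the number of interacting modes and
on the growth of the eigenvalues are removed, and rougher initial data are
allowed, in particular in the Sphere and in the Hemisphere.
\end{abstract}

\maketitle

{\tiny\tableofcontents}

\section{Introduction}
Let $\Omega$ be a compact Riemannian manifold of dimension $d\in\{2,3\}$,
possibly with boundary. The velocity $u$ and the pressure $p$ of an
incompressible fluid in $\Omega$, with viscosity $\nu>0$ and forcing $h$, satisfy
\[
 \partial_tu+\nabla_uu+\nu\Delta_\Omega u+\nabla p+h=0,\qquad
 \operatorname{div}u=0,\qquad u(0)=u_0,
\]
together with boundary conditions. Here $\nabla_uv$ is the covariant derivative
and $\Delta_\Omega$ is the Laplace--de~Rham operator. Projecting onto a space of
divergence free fields eliminates the pressure and leaves
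\begin{equation}\label{sys}
 \dot u+\nu Au+B(u)+h=0,\qquad u(0)=u_0,
\end{equation}
where $A$ is the Stokes operator. We ask whether a solution starting in
$\D(A^s)$ takes its values in the Gevrey space
$\D(A^s\ex^{\varphi(t)A^\alpha})$, with $\varphi(t)=t$ for small $t$.

Foias and Temam~\cite{FT89} introduced these weights in the study
of~\eqref{sys}, and answered the question in the Torus for
$s=\alpha=\frac12$. Other values of $s$ were treated by Liu~\cite{Liu92}, and
the Sphere by Cao, Rammaha, and Titi~\cite{CRT99}. Phan and
Rodrigues~\cite[Theorem~3.1]{PR17} found an abstract theorem, which they also
applied to manifolds with boundary under Lions boundary conditions (zero normal
velocity and zero vorticity). Besides standard properties of $A$ and $B$, their
theorem has three hypotheses on the distinct eigenvalues $\lambda_k$ of $A$:
\begin{enumerate}
\item[(i)] the $n$th and $m$th eigenspaces excite the $l$th one only if
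$\lambda_l^\alpha\le\lambda_n^\alpha+\lambda_m^\alpha+\beta$;
\item[(ii)] among such interactions with $n<m$, once $n$ and one of $m,l$ are
fixed, the remaining index takes at most $C_{\mathcal F}\lambda_n^\zeta$ values,
where $\zeta\ge0$;
\item[(iii)] $\lambda_k>\rho k^\xi$, where $\rho,\xi>0$.
\end{enumerate}
It gives local Gevrey regularity for
\begin{equation}\label{oldrange}
 s>\frac{d-2}{4}+\frac1{2\xi}+\zeta .
\end{equation}
The proof in~\cite{PR17} expands the nonlinearity as a triple series and bounds
each term by an Agmon inequality. Hypotheses (ii) and (iii) then serve to sum the
absolute values of the terms. The resulting a priori estimates, which depend on
the ranges of $s$ and $\alpha$, are to be used in a Galerkin scheme.

Our purpose is to avoid this summation. When the Gevrey radius is regarded as a
complex variable, hypothesis (i) says that the weighted trilinear form, times
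$\ex^{-\beta z}$, is a bounded holomorphic function in the half-plane
$\operatorname{Re}z\ge0$. On the imaginary axis the weights are unitary. Hence
the Gevrey estimate follows from the unweighted one, and a single contraction
argument gives the solution. Neither (ii) nor (iii) is needed, nor any
$L^\infty$ or $H^2$ bound for the eigenfunctions, and~\eqref{oldrange} improves to
\[
 s>\frac{d-2}{4}.
\]
In the Sphere and in the Hemisphere this means $s>0$, where~\cite{PR17}
requires $s>\frac12$.

Let us indicate where the tools come from. The contraction method goes back to
Fujita and Kato~\cite{FK64}; for its use in Gevrey norms see, for example,
\cite{BS07,BB15}. The closest precedent for reducing a Gevrey estimate to an
unweighted one is the work of Lemari\'e-Rieusset~\cite{Lem00}, developed
in~\cite{BBT12,BB15}. There, in $\R^d$, the product conjugated by an
exponential weight is written in terms of bounded Fourier multipliers. We use
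instead an analytic family of operators, as in complex
interpolation~\cite{Ste56}; we have not found this device applied to the present
problem. The unweighted estimate, Lemma~\ref{L:sob}, is an elementary form of the
high--low frequency splitting of paradifferential calculus~\cite{Bon81}.
Uniqueness follows from the classical energy argument
(cf.~\cite[Chapter~3, Section~3]{Tem01}). The abstract setting and hypothesis (i)
are those of~\cite{PR17}.

\medskip
Section~\ref{S:prelim} contains the assumptions and two standard facts. The
theorem is stated and proven in Section~\ref{S:gevrey}.
Section~\ref{S:repeated} shows that it also contains the variant
in~\cite{PR17} for repeated eigenvalues, and Section~\ref{S:examples} is devoted
to examples.

\medskip\noindent
{\bf Notation.}
We write $L^p$ and $H^r$ for the Lebesgue and Sobolev spaces of vector fields in
$\Omega$, and $|\cdot|_Z$ for the norm of a space $Z$. The indices $k,l,m,n$ are
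positive integers, $\im$ is the imaginary unit, and $L^{1/0}$ means $L^\infty$.
Statements in~\cite{PR17} are numbered as in its arXiv version.

\section{Preliminaries}\label{S:prelim}
\subsection{The evolutionary system}
Let $H$ be a closed subspace of $L^2$ consisting of divergence free fields, and
let $V$ be a Hilbert space densely and compactly embedded in $H$. Thus
$V\subset H\subset V'$, with duality $\langle\cdot,\cdot\rangle$. The Stokes
operator $A\colon V\to V'$ is a symmetric positive isomorphism. Its distinct
eigenvalues are $0<\lambda_1<\lambda_2<\cdots$, and the orthogonal projections
$P_k$ onto its eigenspaces extend to $V'$. For $f\in V'$ and $r\in\R$ we put
\[
 |f|_r^2\coloneqq\sum_k\lambda_k^{2r}|P_kf|_H^2\in[0,+\infty].
\]
For $r=\frac12,0,-\frac12$ we obtain the norms of $V$, $H$, and $V'$. With $g$
the metric of $\Omega$, and for $u,v,w\in V$, we set
\begin{gather*}
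 \langle B(u,v),w\rangle\coloneqq b(u,v,w)\coloneqq\int_\Omega g(\nabla_uv,w)\,\ed\Omega,\\
 B(u)\coloneqq B(u,u),\qquad S(u,v)\coloneqq\tfrac12\bigl(B(u,v)+B(v,u)\bigr).
\end{gather*}

\begin{assumption}\label{A:A}
$V\subset H^1$, and the norms $|\cdot|_{\frac12}$ and $|\cdot|_{H^1}$ are
equivalent in $V$.
\end{assumption}

\begin{assumption}\label{A:B}
There is $C>0$ such that, for all $u,v,w\in V$,
\[
 b(u,v,w)=-b(u,w,v)\quad\text{and}\quad
 |b(u,v,w)|\le C|u|_{L^4}|v|_{H^1}|w|_{L^4}.
\]
\end{assumption}

\begin{assumption}\label{A:S}
There are $\alpha\in(0,1)$ and $\beta\ge0$ such that, for all $u\in P_nH$,
$v\in P_mH$, and $w\in P_lH$,
\[
 \langle S(u,v),w\rangle\ne0\quad\text{implies}\quad
 \lambda_l^\alpha\le\lambda_n^\alpha+\lambda_m^\alpha+\beta.
\]
\end{assumption}

\begin{remark}\label{R:assump}
Assumptions~\ref{A:A} and~\ref{A:B} are parts of Assumptions~2.1 and~2.2
in~\cite{PR17}. Assumption~2.3 in~\cite{PR17} has $B(u+v)$ in the place of
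$S(u,v)$. It implies ours, because $4S(u,v)=B(u+v)-B(u-v)$.
\end{remark}

A \emph{solution} in $(0,T)$ is a function $u\in L^2((0,T),V)$, with
$\dot u\in L^2((0,T),V')$, that satisfies~\eqref{sys} in $V'$. Any function with
this regularity belongs to $C([0,T],H)$ and satisfies
$\frac{\ed}{\ed t}|u|_H^2=2\langle\dot u,u\rangle$; see
\cite[Chapter~3, Lemma~1.2]{Tem01}.

\subsection{Two auxiliary results}
Throughout the paper we write
\[
 a\coloneqq\tfrac d8\in\{\tfrac14,\tfrac38\}.
\]
We will use complex fields in Section~\ref{sS:bilinear}. To these we extend $b$,
$S$, and $\langle\cdot,\cdot\rangle$ complex multilinearly, and we extend the
norms by $|u+\im v|_r^2=|u|_r^2+|v|_r^2$. Assumption~\ref{A:S} remains true, as
we see by taking real and imaginary parts.

\begin{proposition}\label{P:L4}
There is $K>0$ such that, for all real or complex $u,v\in V$,
\[
 |B(u,v)|_{-\frac12}\le K|u|_a|v|_a,\quad\text{and hence}\quad
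 |S(u,v)|_{-\frac12}\le K|u|_a|v|_a.
\]
\end{proposition}

\begin{proof}
Interpolation and the Sobolev embedding (see~\cite[Chapter~1]{LM72} and
\cite[Chapters~4 and~13]{Tay11}) give the continuous inclusions
\[
 \D(A^a)=[H,V]_{\frac d4}\subset[L^2,H^1]_{\frac d4}=H^{\frac d4}\subset L^4.
\]
For real fields, it remains to use
$|b(u,v,w)|=|b(u,w,v)|\le C|u|_{L^4}|v|_{L^4}|w|_{H^1}$.
The complex case follows, with a larger constant.
\end{proof}

The second result is the simplest case of the Phragm\'en--Lindel\"of principle.

\begin{proposition}\label{P:max}
Let $F(z)=\sum_jc_j\ex^{-\omega_jz}$ be a finite sum, with $c_j\in\C$ and
$\omega_j\ge0$. Then $|F(\tau)|\le\sup_{y\in\R}|F(\im y)|$ for all $\tau\ge0$.
\end{proposition}

\begin{proof}
In the half-plane $\operatorname{Re}z\ge0$ the function $F$ is bounded, so for
$\mu>0$ the holomorphic function $F(z)/(1+\mu z)$ tends to zero at infinity. By
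the maximum modulus principle,
$|F(\tau)|/(1+\mu\tau)\le\sup_y|F(\im y)|$. Let $\mu\to0$.
\end{proof}

\section{Gevrey class regularity}\label{S:gevrey}
\subsection{Gevrey spaces and statement of the theorem}
For $r\ge-\frac12$ and $\tau\ge0$, the Gevrey space $\D(A^r\ex^{\tau A^\alpha})$
consists of those $f\in V'$ for which
\[
 |f|_{r,\tau}^2\coloneqq\sum_k\lambda_k^{2r}\ex^{2\tau\lambda_k^\alpha}|P_kf|_H^2
\]
is finite. By the H\"older inequality,
\begin{equation}\label{interp}
 |f|_{r+\theta,\tau}\le|f|_{r,\tau}^{1-2\theta}\,|f|_{r+\frac12,\tau}^{2\theta},
 \qquad0\le\theta\le\tfrac12.
\end{equation}

\begin{theorem}\label{T:main}
Let Assumptions~\ref{A:A}, \ref{A:B}, and~\ref{A:S} hold. Let $s>\frac{d-2}4$
and $0\le\sigma_0\le\sigma$, and put
$\varphi(t)\coloneqq\min\{\sigma,\sigma_0+t\}$. Then, for all
\[
 u_0\in\D(A^s\ex^{\sigma_0A^\alpha})\quad\text{and}\quad
 h\in L^\infty\bigl((0,+\infty),\D(A^{s-\frac12}\ex^{\sigma A^\alpha})\bigr),
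\]
there is $T^*>0$ such that system~\eqref{sys} has exactly one solution $u$ in
$(0,T^*)$, and
\begin{equation}\label{reg}
 \ex^{\varphi A^\alpha}u\in L^\infty\bigl((0,T^*),\D(A^s)\bigr)\cap
 L^2\bigl((0,T^*),\D(A^{s+\frac12})\bigr).
\end{equation}
The time $T^*$ depends only on the norms of $u_0$ and $h$ in the spaces above,
on $\nu$, $\lambda_1$, $d$, $s$, $\sigma$, $\alpha$, $\beta$, and on the
constant $K$ of Proposition~\ref{P:L4}.
\end{theorem}

\begin{remark}\label{R:compare}
By Remark~\ref{R:assump} and~\eqref{oldrange}, the case $\sigma_0=0$, in which
$u_0\in\D(A^s)$, contains~\cite[Theorem~3.1]{PR17}. (Embedding constants such as
$K$ are left implicit there.) One point in that statement needs care. Its
conclusion is printed with the constant $\sigma$ in the place of
$\varphi(t)=\min\{\sigma,t\}$, whereas its proof, in agreement with the
introduction of that paper, gives~\eqref{reg}. The version with constant
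$\sigma$ cannot hold for every $u_0\in\D(A^s)$: since $u(t)\to u_0$ in $H$ as
$t\to0$, the Fatou lemma would force $|u_0|_{s,\sigma}<+\infty$. Whenever this
necessary condition holds, the version with constant $\sigma$ is the case
$\sigma_0=\sigma$ of Theorem~\ref{T:main}.
\end{remark}

\subsection{Estimates for the nonlinear term}\label{sS:bilinear}
Let $E$ be the space of finite complex linear combinations of eigenfunctions of
$A$, and let $\kappa\coloneqq(2+\beta\lambda_1^{-\alpha})^{1/\alpha}$.

\begin{lemma}\label{L:sob}
For $s>0$ and $u,v\in E$,
\[
 |S(u,v)|_{s-\frac12}\le K\kappa^s\bigl(|u|_{s+a}|v|_a+|u|_a|v|_{s+a}\bigr).
\]
\end{lemma}

\begin{proof}
For $x>0$ put $Q_x\coloneqq\sum_{\lambda_k>x}P_k$, and write
\[
 S(u,v)=S(Q_xu,v)+S(u-Q_xu,Q_xv)+S(u-Q_xu,v-Q_xv).
\]
If $\lambda_n,\lambda_m\le x$, then
$\lambda_n^\alpha+\lambda_m^\alpha+\beta\le(\kappa x)^\alpha$. So, by
Assumption~\ref{A:S}, $Q_{\kappa x}$ annihilates the last term, and
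Proposition~\ref{P:L4} gives
\[
 |Q_{\kappa x}S(u,v)|_{-\frac12}\le K\bigl(|Q_xu|_a|v|_a+|u|_a|Q_xv|_a\bigr).
\]
Take the norm of both sides in $L^2((0,+\infty),2sx^{2s-1}\ed x)$. The lemma
follows, because termwise integration yields, for $f\in V'$, $r\in\R$, and $c>0$,
\[
 \int_0^{+\infty}|Q_{cx}f|_r^2\,2sx^{2s-1}\,\ed x=c^{-2s}|f|_{r+s}^2.\qedhere
\]
\end{proof}

We now insert the exponential weights.

\begin{lemma}\label{L:gev}
For $s>0$, $\tau\ge0$, and $u,v\in\D(A^{s+\frac12}\ex^{\tau A^\alpha})$,
\[
 |S(u,v)|_{s-\frac12,\tau}\le K\kappa^s\ex^{\beta\tau}
 \bigl(|u|_{s+a,\tau}|v|_{a,\tau}+|u|_{a,\tau}|v|_{s+a,\tau}\bigr).
\]
\end{lemma}

\begin{proof}
Since $S\colon V\times V\to V'$ is continuous, by truncation and the Fatou lemma
we may suppose that $u,v\in E$. For $w\in E$ and $z\in\C$ define
\[
 F(z)\coloneqq\ex^{-\beta z}\bigl\langle
 S(\ex^{(\tau-z)A^\alpha}u,\ex^{(\tau-z)A^\alpha}v),\ex^{zA^\alpha}w\bigr\rangle.
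\]
This is a finite sum of terms
\[
 \ex^{\tau(\lambda_n^\alpha+\lambda_m^\alpha)}\langle S(P_nu,P_mv),P_lw\rangle\,
 \ex^{-(\lambda_n^\alpha+\lambda_m^\alpha+\beta-\lambda_l^\alpha)z},
\]
so Proposition~\ref{P:max} applies, by Assumption~\ref{A:S}. For real $y$ the
operators $\ex^{\pm\im yA^\alpha}$ preserve all the norms $|\cdot|_r$.
Estimating $F(\im y)$ by Lemma~\ref{L:sob}, we therefore obtain
\[
 \ex^{-\beta\tau}\bigl|\langle S(u,v),\ex^{\tau A^\alpha}w\rangle\bigr|=|F(\tau)|
 \le K\kappa^s\bigl(|u|_{s+a,\tau}|v|_{a,\tau}+|u|_{a,\tau}|v|_{s+a,\tau}\bigr)
 |w|_{\frac12-s}.
\]
Take the supremum over $w\in E$ with $|w|_{\frac12-s}\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
From now on all fields are real. For $0<T\le1$, let $X$ and $Y$ be the Banach
spaces of functions on $(0,T)$ with the norms
\[
 |u|_X\coloneqq\max\Bigl\{\bigl\||u|_{s,\varphi}\bigr\|_{L^\infty(0,T)},\,
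 \bigl\||u|_{s+\frac12,\varphi}\bigr\|_{L^2(0,T)}\Bigr\},\qquad
 |f|_Y\coloneqq\bigl\||f|_{s-\frac12,\varphi}\bigr\|_{L^2(0,T)}.
\]
Thus~\eqref{reg} says that $u\in X$, with $T=T^*$. Since $s>0$, we have
$X\subset L^2((0,T),V)$ and $Y\subset L^2((0,T),V')$.

\subsubsection{The linear system}
Given $f\in Y$, solve $\dot w+\nu Aw=f$, $w(0)=u_0$, separately in each
eigenspace. Put
\[
 w_k\coloneqq\lambda_k^s\ex^{\varphi\lambda_k^\alpha}P_kw,\qquad
 f_k\coloneqq\lambda_k^{s-\frac12}\ex^{\varphi\lambda_k^\alpha}P_kf,\qquad
 c\coloneqq\sup_{\lambda>0}\bigl(2\lambda^\alpha-\tfrac\nu2\lambda\bigr),
\]
where $0<c<+\infty$ because $0<\alpha<1$. As $\dot\varphi\le1$,
\[
 \tfrac{\ed}{\ed t}|w_k|_H^2
 \le2(\lambda_k^\alpha-\nu\lambda_k)|w_k|_H^2+2\lambda_k^{\frac12}|f_k|_H|w_k|_H
 \le(c-\nu\lambda_k)|w_k|_H^2+\tfrac2\nu|f_k|_H^2 .
\]
By the Gronwall inequality, for $t\le T\le1$,
\[
 |w_k(t)|_H^2+\nu\lambda_k\int_0^t|w_k|_H^2
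 \le\ex^c\Bigl(|w_k(0)|_H^2+\frac2\nu\int_0^T|f_k|_H^2\Bigr).
\]
Summing over $k$ we find that $w\in X$ and, with $M=M(\nu,\alpha)$,
\begin{equation}\label{lin}
 |w|_X\le M\bigl(|u_0|_{s,\sigma_0}+|f|_Y\bigr).
\end{equation}
In particular $\dot w=f-\nu Aw\in L^2((0,T),V')$.

\subsubsection{Existence}
Set
\[
 \delta\coloneqq\max\{a-s,0\},\qquad
 \varepsilon\coloneqq\tfrac12-a-\delta
 =\min\bigl\{s-\tfrac{d-2}4,\tfrac{4-d}8\bigr\}>0.
\]
From~\eqref{interp}, with $\theta=a$ and with $\theta=\delta$, and from
$a\le s+\delta$, we obtain
\begin{equation}\label{time}
 \bigl\||u|_{s+a,\varphi}\bigr\|_{L^{1/a}(0,T)}\le|u|_X,\qquad
 \bigl\||u|_{a,\varphi}\bigr\|_{L^{1/\delta}(0,T)}\le\lambda_1^{a-s-\delta}|u|_X.
\end{equation}
Since $a+\delta+\varepsilon=\frac12$, Lemma~\ref{L:gev} and the H\"older
inequality in time give
\begin{equation}\label{nonlin}
 |S(u,v)|_Y\le NT^\varepsilon|u|_X|v|_X,\qquad
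 N\coloneqq2K\kappa^s\ex^{\beta\sigma}\lambda_1^{a-s-\delta}.
\end{equation}
Now choose
\[
 R\coloneqq1+2M\Bigl(|u_0|_{s,\sigma_0}
 +\bigl\||h|_{s-\frac12,\sigma}\bigr\|_{L^\infty(0,+\infty)}\Bigr),\qquad
 T=T^*\coloneqq\min\bigl\{1,(4MNR)^{-\frac1\varepsilon}\bigr\}.
\]
For $u\in X$, let $\Phi(u)$ be the solution $w$ of the linear system with
$f=-h-B(u)$. We have $B(u)=S(u,u)$ and $B(u)-B(v)=S(u+v,u-v)$. Hence, for
$|u|_X,|v|_X\le R$, estimates~\eqref{lin} and~\eqref{nonlin} yield
\[
 |\Phi(u)|_X\le\tfrac R2+\tfrac R4,\qquad
 |\Phi(u)-\Phi(v)|_X\le\tfrac12|u-v|_X.
\]
So $\Phi$ is a contraction of the closed ball of radius $R$ in $X$. Its fixed
point $u$ is a solution of~\eqref{sys} satisfying~\eqref{reg}.

\subsubsection{Uniqueness}
Let $v$ be any solution in $(0,T^*)$ and let $\eta\coloneqq v-u$. Then
$B(v)-B(u)=B(v,\eta)+B(\eta,u)$ and $b(v,\eta,\eta)=0$. By
Proposition~\ref{P:L4}, \eqref{interp}, and the Young inequality,
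\[
 \tfrac12\tfrac{\ed}{\ed t}|\eta|_0^2+\nu|\eta|_{\frac12}^2=-b(\eta,u,\eta)
 \le K|u|_a|\eta|_0^{1-2a}|\eta|_{\frac12}^{1+2a}
 \le\nu|\eta|_{\frac12}^2+C_1|u|_a^q|\eta|_0^2,
\]
where $C_1=C_1(\nu,K,d)$ and $\frac1q=\frac12-a>\delta$. By~\eqref{time} the
function $|u|_a^q$ is integrable. As $\eta(0)=0$, the Gronwall inequality gives
$\eta=0$.\qed

\begin{remark}
The condition $\dot v\in L^2((0,T),V')$ in the definition of solution does not
weaken the uniqueness statement. By Proposition~\ref{P:L4}, it follows from the
equation as soon as $v\in L^2((0,T),V)$ and $|v|_a\in L^4(0,T)$.
By~\eqref{interp}, this is the case for every
$v\in L^\infty((0,T),\D(A^{\frac{d-2}4}))\cap L^2((0,T),V)$. That class contains
the one in~\eqref{reg} and, for $d=2$, all weak solutions.
\end{remark}

\section{The case of repeated eigenvalues}\label{S:repeated}
Let $\{W_k\}$ be an orthonormal basis of $H$ with
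$AW_k=\underline\lambda_kW_k$. In~\cite[Theorem~4.3]{PR17}, hypotheses
(i)--(iii) are formulated for this basis. In particular, it is supposed there
that $B(W_k)=0$ for all $k$, and that
\begin{equation}\label{basis}
 \langle B(W_n+W_m),W_l\rangle\ne0\quad\text{implies}\quad
 \underline\lambda_l^\alpha\le\underline\lambda_n^\alpha+\underline\lambda_m^\alpha+\beta.
\end{equation}
Then $B(W_n+W_m)=2S(W_n,W_m)$, and Assumption~\ref{A:S} follows by expanding
$u$, $v$, and $w$ in the basis. Thus that theorem, read as in
Remark~\ref{R:compare}, is also a particular case of Theorem~\ref{T:main}.

\section{Examples}\label{S:examples}
We take the spaces $H$ and $V$, and the eigenfunctions of $A$,
from~\cite[Section~5]{PR17}, with Lions boundary conditions when there is a
boundary. Assumptions~\ref{A:A} and~\ref{A:B} are standard in these settings, so
only Assumption~\ref{A:S} has to be considered.

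\subsection{Torus, Rectangle, and Cylinder}
For $\T^2$, $\T^3$, and the two-dimensional Rectangle and Cylinder, the
trigonometric bases satisfy $B(W_k)=0$ and~\eqref{basis}, with $\alpha=\frac12$
and $\beta=0$. This is the triangle inequality for wave vectors;
see~\cite[Sections~5.1, 5.4, and~5.5]{PR17}. Theorem~\ref{T:main} then gives the
range $s>\frac{d-2}4$ found there, with no need to count interactions or to
estimate eigenvalues and eigenfunctions.

\subsection{Sphere}
In $\Sp^2\subset\R^3$ we have $\lambda_n=n(n+1)$, and $P_nH$ consists of the
fields $x\times\nabla\psi$, where $\psi$ is a homogeneous harmonic polynomial of
degree $n$. The Cartesian components of such a field are again homogeneous
harmonic polynomials of degree $n$, because rotations commute with the
Laplacian. Let $u\in P_nH$, $v\in P_mH$, and $w\in P_lH$. Since $w$ is tangent
to the Sphere,
\begin{equation}\label{bsphere}
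 b(u,v,w)=\int_{\Sp^2}\bigl((u\cdot\nabla)v\bigr)\cdot w\,\ed\Sp^2.
\end{equation}
The components of $(u\cdot\nabla)v$ are polynomials of degree at most $n+m-1$,
and a spherical harmonic of degree $l$ is orthogonal to all polynomials of lower
degree. Hence $b(u,v,w)\ne0$ implies
\[
 \lambda_l^{\frac12}\le l+1\le n+m\le\lambda_n^{\frac12}+\lambda_m^{\frac12},
\]
and so does $b(v,u,w)\ne0$. Theorem~\ref{T:main} therefore applies with
$\alpha=\frac12$, $\beta=0$, and any $s>0$.

\subsection{Hemisphere}
In $\Sp^2_+=\{x\in\Sp^2\mid x_3>0\}$, the eigenfunctions are the restrictions of
those fields $x\times\nabla\psi$ for which $\psi$ is odd in $x_3$. Their first
two components are even in $x_3$ and the third one is odd. The integrand
in~\eqref{bsphere} is thus even in $x_3$, and its integral over $\Sp^2_+$ is one
half of its integral over $\Sp^2$. Again Theorem~\ref{T:main} applies with
$\alpha=\frac12$, $\beta=0$, and any $s>0$.

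\end{document}
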